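\documentclass[twocolumn,floatfix,aps,pra]{revtex4}

\usepackage{bm}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Four-body Efimov effect at a three-body resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three identical fermions of mass $M$ and a lighter particle of mass $m$, interacting at unitarity, are known to display a four-body Efimov effect in the narrow interval $13.384<M/m<13.607$. We show analytically that, when the $2+1$ subsystem is itself tuned to resonance, the effect takes place over the whole interval $12\leq M/m<13.607$, which is seven times wider. The system then has an infinite geometric series of tetramers, although it has neither dimers nor trimers.
\end{abstract}

\maketitle

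An interaction of zero range and infinite scattering length has no length scale. A few particles subject to it may nevertheless form an infinite geometric series of bound states, which is the Efimov effect. For two identical fermions of mass $M$ and a third particle of mass $m$, this happens when $\alpha=M/m$ exceeds $\alpha_c\simeq13.607$ \cite{Efimov}. By a numerical solution of the $3+1$ problem, Castin, Mora and Pricoupenko discovered a purely four-body Efimov effect for $13.384<\alpha<\alpha_c$, and noted that so narrow an interval is an experimental difficulty \cite{CMP}. Adding particles helps little. A five-body effect sets in at $\alpha=13.279(2)$ in the $4+1$ system \cite{BP}, and no further one was found in the $2+2$, $5+1$ and $6+1$ systems \cite{Endo,Bazak}. To our knowledge, no Efimov effect is known for two-component fermions in three dimensions below this last value.

For $8.619<\alpha<\alpha_c$, the same particles have a second scale-invariant regime, in which the $2+1$ subsystem is also resonant \cite{WC,NST,Correggi,KM}. Nishida, Son and Tan proposed to reach it with a short-range attraction between the heavy fermions \cite{NST}. They asked whether it has a four-body Efimov effect, and built their many-body theory on the assumption that it does not. Calculations with finite-range potentials later located such a resonance, and found nonuniversal tetramers \cite{BD,GC}. In lower dimensions, a few-body resonance is known to generate infinite series of bosonic bound states \cite{Nishida}.

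Here we show that, at the three-body resonance, the $3+1$ system has a purely four-body Efimov effect, with angular momentum one and even parity, for every mass ratio in the interval
\be
\label{eq:main}
12\leq\alpha<\alpha_c .
\ee
The proof is variational. It reduces to the evaluation of a few Gamma functions, hypergeometric series and elementary integrals.

In the zero-range model, the Hamiltonian is the kinetic energy $H_0$, and the wavefunction $\psi$ is antisymmetric in the three fermions. When the distance $r$ between a fermion and the light particle vanishes, their centroid being fixed, one imposes
\be
\label{eq:BP}
\psi=\mathcal{A}/r+O(r).
\ee
The $2+1$ problem then has a smallest scaling exponent $\sigma$, in the channel of angular momentum one, which decreases from $1$ to $0$ when $\alpha$ increases from $8.619$ to $\alpha_c$. Let $\varrho$ be the hyperradius of two fermions and the light particle. Generically $\psi\propto\varrho^{-2+\sigma}$ for $\varrho\to0$, which is the case studied in Ref.~\cite{CMP}. At the three-body resonance, the condition is instead \cite{NST,Correggi}
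\be
\label{eq:res}
\psi=\varrho^{-2-\sigma}\sum_{j=-1}^{1}a_j\phi_j+o(\varrho^{-2+\sigma}).
\ee
Here the $\phi_j$ are the three hyperangular functions of that channel, and the $a_j$ depend on the centroid of the triplet and on the remaining fermion. Eq.~(\ref{eq:res}) excludes trimers, since the decaying three-body solution at negative energy, $\varrho^{-2}$ times a Bessel function $K_\sigma$, always contains the power $\varrho^{-2+\sigma}$.

Both contact conditions are scale invariant, so the four-body problem is separable in hyperspherical coordinates \cite{WC}. We write $\psi=R^{-7/2}F(R)$ times a function of the hyperangles, where $R$ is the four-body hyperradius defined with a reference mass $\bar m$. Then
\be
\label{eq:radial}
-F''-\frac{F'}{R}+\frac{s^2}{R^2}F=\frac{2\bar mE}{\hbar^2}F ,
\ee
where the hyperangular eigenvalues $s^2$ are real and discrete \cite{discrete}. If one of them is negative, $s^2=-S^2$, a four-body parameter $R_f$ is required, and Eq.~(\ref{eq:radial}) gives the tetramer energies \cite{CMP}
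\be
\label{eq:En}
E_n=-\frac{2\hbar^2}{\bar mR_f^2}\,e^{2[\arg\Gamma(1+iS)-\pi n]/S},\quad n\in\mathbb{Z}.
\ee
If none of them is negative, any state that is less singular than $R^{-7/2}$ at $R=0$ has a nonnegative mean energy. It is thus enough to construct one such state with a negative mean energy.

To do so, we start from the momentum space representation of Ref.~\cite{CMP},
\be
\label{eq:ansatz}
\tilde\psi=\delta\Big(\sum_{i=1}^4\kk_i\Big)
\frac{D(\kk_2,\kk_3)+D(\kk_3,\kk_1)+D(\kk_1,\kk_2)}{\sum_{i=1}^4\hbar^2k_i^2/2m_i},
\ee
where $D$ is antisymmetric and particle $4$ is the light one. We set
\be
b=\sin\gamma=\frac{\alpha}{1+\alpha},\quad c=\frac{\alpha}{1+2\alpha},\quad \bar c=\sqrt{1-c^2},
\ee
with $0<\gamma<\pi/2$, and we use the momenta $\pp=\kk_1+c\kk_2$ and $\qq=\bar c\,\kk_2$. The quantity $L^2=p^2+q^2=k_1^2+k_2^2+2c\,\kk_1\cdot\kk_2$ is symmetric in $\kk_1$ and $\kk_2$. At a two-body contact, Eq.~(\ref{eq:ansatz}) behaves as $\mathcal{A}/r-\mathcal{B}+O(r)$. Up to positive factors, the Fourier transforms of $\mathcal{A}$ and $\mathcal{B}$ are $D$ and $TD$, with $T=L+K_1+K_2$ and
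\be
\label{eq:K}
K_1D=\int\frac{d^3p'}{2\pi^2\cos\gamma}\,
\frac{D(\pp',\qq)}{p^2+p'^2+2b\,\pp\cdot\pp'+q^2\cos^2\gamma}.
\ee
The operator $K_2$ follows by exchanging the roles of $\kk_1$ and $\kk_2$. The integral equation of Ref.~\cite{CMP} is $TD=0$.

Our trial function is $D=D_1+D_2$, with
\be
\label{eq:trial}
\begin{split}
D_j&=w\Big(\frac{\ln q_j}{\Lambda}\Big)\frac{(\kk_1\wedge\kk_2)_z}{L^{11/2}}\,f_j,\\
f_j&=x_j^{-a}+A,\qquad a=\tfrac52+\sigma .
\end{split}
\ee
Here $q_1=\bar ck_2$, $q_2=\bar ck_1$ and $x_j=q_j/L\leq1$. The constant $A$ is a variational parameter, and $w$ is a real smooth cutoff of compact support. For $k_1\to\infty$ at fixed $\kk_2$, $D$ is a $p$ wave that varies as $p^{-2+\sigma}$, up to terms $O(p^{-4+\sigma})$. There is no term in $p^{-2-\sigma}$, which is the momentum space form of Eq.~(\ref{eq:res}). The condition (\ref{eq:BP}) is then restored by a correction localized near the contacts, and this yields states whose mean energy is arbitrarily close to a positive multiple of $\int d^3k_1d^3k_2\,D\,TD$ \cite{energy}.

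The $f_j$ depend only on $x=x_1$ and on the cosine $u$ of the angle between $\pp$ and $\qq$. For such functions, the integration over $\pp$ at fixed $\qq$ leads to the scalar product
\be
\langle f,f'\rangle=\int_0^1d\mu(x)\int_{-1}^1du\,\tfrac34(1-u^2)\,ff',
\ee
with $d\mu=x^4(1-x^2)^{3/2}dx$. Let $\mathcal{K}$ denote the action of $L^{-1}K_1$ on the factor $f$. For $\Lambda\to\infty$, $\Lambda^{-1}\int D\,TD$ tends to a positive multiple of \cite{limit}
\be
\label{eq:E}
\mathcal{E}=\langle f_1,(1+\mathcal{K})f_1\rangle+\langle f_2,(1+2\mathcal{K})f_1\rangle+\langle f_2,\mathcal{K}f_2\rangle .
\ee
The rest of the proof shows that $\mathcal{E}<0$. We decompose $\mathcal{K}$ in partial waves, we bound the attraction in the $p$ wave from below, and we bound the repulsion in the even waves from above.

We expand $f=\sum_{n\geq0}f^{(n)}(x)C_n^{3/2}(u)$ on Gegenbauer polynomials, whose mean squares are $h_n=3(n+1)(n+2)/(4n+6)$. The term $n$ has angular momentum $l=n+1$ with respect to $\pp$. As in the $s$-wave bosonic problem \cite{GME}, we set $p=q\sinh\rho$, so that $x=1/\cosh\rho$. To $f^{(n)}$ we associate the radial function $x^{5/2}(1-x^2)f^{(n)}$, which turns the integral over $d\mu$ into the usual product $(\cdot,\cdot)$ on the half-line $\rho>0$. On radial functions, $\mathcal{K}$ acts as $(-1)^l\kappa_l$, with the kernel
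\be
\label{eq:kappa}
\begin{split}
\kappa_l(\rho,\rho')&=\frac{Q_l(\zeta)}{\pi b\cos\gamma},\\
\zeta&=\frac{\sinh^2\rho+\sinh^2\rho'+\cos^2\gamma}{2b\sinh\rho\sinh\rho'},
\end{split}
\ee
where $Q_l$ is the Legendre function of the second kind. It is a power series in $1/\zeta$ with nonnegative coefficients, and $1/\zeta$ is a positive definite kernel. Hence $\kappa_l$ is positive both pointwise and as an operator: odd waves attract and even waves repel, as is known from stability proofs \cite{stability}.

For $l=1$, the radial functions that we need are $v_\beta=(1-x^2)x^\beta$. They obey
\be
\label{eq:N}
(v_\beta,v_{\beta'})=N_{\beta+\beta'},\quad
N_\beta=\frac{\Gamma(\beta/2)\Gamma(5/2)}{2\Gamma(\beta/2+5/2)},
\ee
and, with $\mathcal{H}=-\partial_\rho^2+2/\sinh^2\rho$,
\be
\label{eq:ladder}
(\mathcal{H}+\beta^2)v_\beta=(\beta+2)(\beta+3)v_{\beta+2}.
\ee
The function $f_1$ is a pure $p$ wave, with radial function $v=v_{-\sigma}+Av_{5/2}$. The function $f_2$ contains all waves. We write $x_2^{-a}=\sum_nG_n(x)C_n^{3/2}(u)$, and we call $y=(G_0+A)v_{5/2}$ the radial function of the $p$ wave of $f_2$. Dropping the attractive waves $l=3,5,\ldots$ in Eq.~(\ref{eq:E}), and setting $\Phi=v+y$, we obtain
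\be
\label{eq:E2}
\mathcal{E}\leq(\Phi,(1-\kappa_1)\Phi)-(v,y)-(y,y)+\mathcal{E}_{\rm even},
\ee
where $\mathcal{E}_{\rm even}$ is the contribution of $l=2,4,\ldots$ to $\langle f_2,\mathcal{K}f_2\rangle$.

We first treat the $p$ wave. The operator $\kappa_1$ commutes with $\mathcal{H}$ \cite{commute}. It multiplies the regular solution of $\mathcal{H}e_\nu=\nu^2e_\nu$, for $|\mathrm{Im}\,\nu|<2$, by
\be
\label{eq:g}
\begin{split}
g(\nu)&=\int_{-\infty}^{\infty}\frac{dX\,e^{i\nu X}}{\pi b\cos\gamma}\,Q_1\Big(\frac{\cosh X}{b}\Big)\\
&=\frac{\nu\tan\gamma\cosh\gamma\nu-\sinh\gamma\nu}{b^2(1+\nu^2)\sinh(\pi\nu/2)} .
\end{split}
\ee
The three-body exponent is the root of $g(i\sigma)=1$ \cite{Efimov,CMP}. The integral form shows that $g(i\sigma)$ increases with $\sigma$ and with $\alpha$. It equals $1.0007$, $1.0004$ and $0.985$ for $(\alpha,\sigma)=(12,0.56)$, $(12.32,1/2)$ and $(13,1/4)$. The interval (\ref{eq:main}) is therefore covered by three cases, to each of which we assign a constant $\epsilon$:
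\be
\label{eq:cases}
\begin{array}{llll}
{\rm (i)}&0<\sigma\leq\frac14,&13\leq\alpha<\alpha_c,&\epsilon=0.096;\\[2pt]
{\rm (ii)}&\frac14\leq\sigma\leq\frac12,&12\leq\alpha<\alpha_c,&\epsilon=0.106;\\[2pt]
{\rm (iii)}&\frac12\leq\sigma\leq0.56,&12\leq\alpha\leq12.32,&\epsilon=0.102.
\end{array}
\ee
In each case one has \cite{gbound}
\be
\label{eq:gbound}
1-g(\nu)\leq(1+\epsilon)\frac{\nu^2+\sigma^2}{\nu^2+4}
\quad\mbox{for all }\nu^2\geq-\sigma^2 .
\ee

Some care is needed in applying this bound, because $\Phi$ grows as $e^{\sigma\rho}$. Let $e_*\propto\coth\rho\sinh\sigma\rho-\sigma\cosh\sigma\rho$ be the positive regular solution with $\nu=i\sigma$, normalized so that $v-e_*$ is square integrable. Then \cite{pole}
\begin{multline}
\label{eq:split}
(\Phi,(1-\kappa_1)\Phi)=(\Phi-e_*,(1-\kappa_1)(\Phi-e_*))\\
+g_*\,(e_*,(\mathcal{H}+\sigma^2)v),
\end{multline}
where $g_*=-dg/d(\nu^2)$ at $\nu=i\sigma$. The last scalar product equals $(2-\sigma)(3-\sigma)(e_*,v_{2-\sigma})$, so it is positive and independent of $A$. Eq.~(\ref{eq:gbound}) thus applies to both terms, and gives $g_*\leq(1+\epsilon)/(4-\sigma^2)$ in the second one. In the first one we further use
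\be
\Big(\varphi,\frac{\mathcal{H}+\sigma^2}{\mathcal{H}+4}\varphi\Big)\leq\|\varphi-\varphi'\|^2+\frac{(\varphi',(\mathcal{H}+\sigma^2)\varphi')}{4-\sigma^2},
\ee
whose left-hand side is the minimum of the right-hand side over $\varphi'$. We choose $\varphi'=\eta-e_*$, with $\eta=v_{-\sigma}+Bv_{5/2}$ and $B$ a second parameter. The terms containing $e_*$ cancel, which leaves
\be
\label{eq:pwave}
\frac{(\Phi,(1-\kappa_1)\Phi)}{1+\epsilon}\leq\|\Phi-\eta\|^2+\frac{(\eta,(\mathcal{H}+\sigma^2)\eta)}{4-\sigma^2}.
\ee
By Eqs.~(\ref{eq:N}) and (\ref{eq:ladder}), the last numerator is $J_0+2BJ_1+B^2J_2$, with
\be
\label{eq:J}
\begin{split}
J_0&=(2-\sigma)(3-\sigma)N_{2-2\sigma},\\
J_1&=(2-\sigma)(3-\sigma)N_{9/2-\sigma},\\
J_2&=(\sigma^2+49/8)N_5,\qquad N_5=3\pi/256 .
\end{split}
\ee

The other scalar products in Eqs.~(\ref{eq:E2}) and (\ref{eq:pwave}) involve three quantities. The first is $\langle x_2^{-a},1\rangle$, which equals $\langle x_1^{-a},1\rangle=N_{5/2-\sigma}$ by exchange symmetry. The second is $Y=\int d\mu\,G_0^2$. The third is the overlap of the two resonant triplets \cite{overlap},
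\be
\label{eq:I}
I=\langle x_1^{-a},x_2^{-a}\rangle=\frac{\Gamma(\frac54-\frac\sigma2)^2}{2\Gamma(\frac52-\sigma)}\;{}_2F_1\Big(\frac a2,\frac a2;\frac52;c^2\Big).
\ee
It increases with $c$, and $c\geq0.48$ on the interval (\ref{eq:main}).

We now turn to the even waves, for which we use the Schur test, as was done for the $N+1$ problem by Moser and Seiringer \cite{stability}. For any positive function $\varphi_0$, the operator $\kappa_l$ is bounded above by the multiplication by $W_l=(\kappa_l\varphi_0)/\varphi_0$. With $\varphi_0=\cosh\rho/\sinh^{3/2}\rho$, this ratio is explicit \cite{schur}:
\be
\label{eq:W}
W_l=\frac{\tan\theta\sin\theta}{b^{5/2}}\,\frac{\tau^{l+1/2}}{l+1/2},
\ee
where $\tan\theta=\tan\gamma\tanh\rho$ and $\tau=\tan(\theta/2)$. The function $\tau^{5/2}\sin\theta/\tan^2\theta$ equals $\tau^{3/2}(1-\tau^2)^2/(2+2\tau^2)$. It is maximal for $7\tau^4+12\tau^2=3$, where it is less than $0.0802$. Hence $\mathcal{E}_{\rm even}\leq\mathcal{R}$, with
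\be
\label{eq:R}
\mathcal{R}=\frac{0.0802\sqrt b}{\cos^3\gamma}\int d\mu\,\tanh^3\rho\sum_{n\ \rm odd}\frac{h_n\tau^{n-1}}{n+3/2}\,G_n^2 .
\ee
To obtain the $G_n$, we note that $x_2^2=r_1^2+r_2^2-2r_1r_2u$, with $r_1=\bar c\sqrt{1-x^2}$ and $r_2=cx$. Let $r_>$ be the larger of $r_1$ and $r_2$, and $t\leq1$ their ratio. The standard Gegenbauer expansion gives
\be
\label{eq:G}
\begin{split}
G_n&=\frac{(a/2)_n}{(3/2)_n}\,\frac{t^n}{r_>^a}\,\mathcal{F}_n,\\
\mathcal{F}_n&={}_2F_1\Big(n+\frac a2,\frac{a-3}{2};n+\frac52;t^2\Big),
\end{split}
\ee
where $(\cdot)_n$ is the rising factorial. The sum in Eq.~(\ref{eq:R}) is then dominated by a geometric series, and both $\mathcal{R}$ and $Y$ are bounded by elementary integrals \cite{integrals}.

Collecting these results, we have $\mathcal{E}\leq U$, with
\begin{multline}
\label{eq:U}
U=\frac{1+\epsilon}{4-\sigma^2}\,(J_0+2BJ_1+B^2J_2)+\epsilon Y+\mathcal{R}-I\\
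-2\big[(1+\epsilon)B-2\epsilon A\big]N_{5/2-\sigma}\\
-\big[2A^2-(1+\epsilon)(2A-B)^2\big]N_5 .
\end{multline}
We take $(A,B)=(1.5,2)$, $(2.5,3.2)$ and $(2.7,3.5)$ in cases (i), (ii) and (iii). From here on, $\sigma$ is treated as a variable independent of $\alpha$, within the ranges (\ref{eq:cases}).

\begin{table}[tb]
\caption{Bounds on the quantities in Eq.~(\ref{eq:U}), from Eqs.~(\ref{eq:N}), (\ref{eq:J}), (\ref{eq:I}) and note \cite{integrals}. They hold for $12\leq\alpha<\alpha_c$, except for the entries in parentheses, which hold for $12\leq\alpha\leq12.32$.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lllll}
$\sigma$&$0$&$1/4$&$1/2$&$0.56$\\
\hline
$J_0\leq$&1.2&1.5377&2.2090&2.4829\\
$J_1\leq$&0.2725&0.2445&0.2143&0.2068\\
$J_2\leq$&0.2255&0.2278&0.2347&0.2371\\
$Y\leq$&0.635&0.976&1.500&1.805\\
$\mathcal{R}\leq$&0.055&0.104&0.190 (0.164)&(0.211)\\
$I\geq$&0.3625&0.4753&0.6306&0.6763\\
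$N_{5/2-\sigma}\geq$&0.1362&0.1636&0.2&0.2104
\end{tabular}
\end{ruledtabular}
\end{table}

At the end points, Table~\ref{tab:values} gives
\be
\label{eq:ends}
\begin{array}{lll}
{\rm (i)}&U(0)<-0.015,&U(\frac14)<-0.07;\\[2pt]
{\rm (ii)}&U(\frac14)<-0.05,&U(\frac12)<-0.04;\\[2pt]
{\rm (iii)}&U(\frac12)<-0.09,&U(0.56)<-0.019 .
\end{array}
\ee
Moreover $U+2\sigma^2$ is a convex function of $\sigma$ \cite{convex}. Between two end points $\sigma_1$ and $\sigma_2$, $U$ thus exceeds its chord by at most $2(\sigma-\sigma_1)(\sigma_2-\sigma)$. In case (i), this gives $U<-0.015+0.28\sigma-2\sigma^2\leq-0.0052$. In cases (ii) and (iii), the excess is at most $1/32$ and $0.0018$. Therefore
\be
\mathcal{E}<-0.005\quad\mbox{for all }12\leq\alpha<\alpha_c .
\ee
The trial state has a negative mean energy for $\Lambda$ large enough, so that some $s^2$ is negative. The factor $\kk_1\wedge\kk_2$ in Eq.~(\ref{eq:trial}) places the resulting tetramers (\ref{eq:En}) in the even sector of angular momentum one. This completes the proof.

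The result has a counterpart away from the resonance. The general rotationally invariant three-body condition replaces $\varrho^{-2-\sigma}$ in Eq.~(\ref{eq:res}) by $\varrho^{-2-\sigma}+\lambda\varrho^{-2+\sigma}$, the generic case being $\lambda=\infty$, and the three-body energy is bounded below for every $\lambda$ \cite{Correggi,KM}. Adding the new term to our trial state, with a cutoff in $\varrho$ at a fraction of the distance to the remaining fermion, changes its energy by $O(\lambda)$. Contracting all lengths by a factor $\ell\to0$ multiplies the energy by $\ell^{-2}$ and replaces $\lambda$ by $\lambda\ell^{2\sigma}$. On the interval (\ref{eq:main}), the four-body energy is thus unbounded below for every finite $\lambda$.

The wider interval also contains more physical systems. It includes ${}^{87}$Sr--${}^7$Li ($\alpha\simeq12.39$) and ${}^{40}$K--${}^3$He${}^*$ ($\alpha\simeq13.25$), provided that the three-body resonance can be reached. It also includes $\alpha=12.314(2)$, where Blume and Daily found that a Gaussian heavy-light potential at unitarity has a three-body resonance with no additional force \cite{BD}. To the extent that the zero-range model describes that potential at low energy, it must support infinitely many tetramers at this mass ratio.

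In summary, a three-body resonance extends the purely four-body Efimov effect of the $3+1$ fermionic problem from $13.384<M/m<13.607$ to at least $12\leq M/m<13.607$. The price is one additional tuned parameter, and the threshold $13.384$ of the generic case is unaffected. On the whole of the larger interval, the stability assumption of Ref.~\cite{NST} fails. Our value $12$ is only an upper bound on the threshold at resonance. The exact threshold, and the exponent $S$ that sets the spacing of the tetramers, remain to be calculated.

\begin{thebibliography}{99}
\bibitem{discrete} As in the generic case, this follows from the absence of a three-body Efimov effect. On the sphere $R=1$, the three sets of triple collisions are disjoint. Near each of them, the Hamiltonian is the sum of the nonnegative $2+1$ Hamiltonian and of the kinetic energy of a free spectator. Both are solved by Bessel functions of real order larger than $-1$, and have a discrete spectrum in a bounded region. A partition of unity, which costs a bounded energy, then shows that the hyperangular operator is bounded below with a discrete spectrum.
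\bibitem{energy} Let $\chi$ be the antisymmetrized product of $\mathcal{B}$ with a smooth cutoff, equal to one near $r=0$ and supported in $r<\xi\varrho$. Here $\varrho$ is a smoothed distance to the nearest triple collision, and $\xi\ll1$. Then $\psi+\chi$ obeys Eq.~(\ref{eq:BP}). Since $g(i\sigma)=1$, the leading tail of $D$ cancels in $TD$, which is $O(p^{-3+\sigma})$ at large $p$. Hence $\chi=O(\varrho^{-\sigma})$, and Eq.~(\ref{eq:res}) is preserved because $\sigma<1$. The same inequality makes $\psi$ normalizable. Away from the contacts $H_0\psi=0$, so the energy is $\langle\psi|H_0\chi\rangle+\langle\chi|H_0\chi\rangle$. The second term is $O(\xi)$. By Green's formula, the first term is a positive multiple of $\int\mathcal{A}^*\mathcal{B}$, and hence of $\int D\,TD$. The boundary terms at the triple collisions vanish as $\varrho^{2-2\sigma}$. There is none at $R=0$ where, owing to the cutoff $w$, $\psi$ and $\chi$ scale at worst as $R^{-2-\sigma}\ll R^{-7/2}$.
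\bibitem{limit} We expand $\int D\,TD$ and use the exchange symmetry to express each term with $K_1$. The cutoff in $D_1$ commutes with $L+K_1$, so it factors out of the first term of Eq.~(\ref{eq:E}). That term converges since $(L+K_1)D_1=O(p^{-3+\sigma})$. The other terms converge absolutely at fixed $\qq$ without the cutoffs, since $D_2$ is then $O(k_1^{-3/2-\sigma})$ at small $k_1$ and $O(p^{-9/2})$ at large $p$. The limit follows by dominated convergence.
\bibitem{commute} With $X_\pm=\cosh(\rho\pm\rho')$ and $\Delta=X_+-X_-$, one has $\zeta=(X_+X_--b^2)/(b\Delta)$. Writing $\partial_\pm$ for the derivatives with respect to $X_\pm$, one finds $\partial_+\zeta\,\partial_-\zeta=(1-\zeta^2)/\Delta^2$ and $\partial_+\partial_-\zeta=-2\zeta/\Delta^2$. Legendre's equation then gives $(\partial_+\partial_-+2/\Delta^2)Q_1(\zeta)=0$, which is $(\mathcal{H}_\rho-\mathcal{H}_{\rho'})Q_1(\zeta)=0$. The kernel vanishes as $\rho^2$ at the origin. Since $\zeta\geq X_-/b$, it is $O(e^{-2|\rho-\rho'|})$. Thus $\kappa_1e_\nu$ is again a regular solution. The factor $g(\nu)$ is read at large $\rho$, where $\zeta\to X_-/b$.
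\bibitem{gbound} The numerator of Eq.~(\ref{eq:g}), divided by $\nu$, vanishes at $\nu=\pm i\lambda_n$, where $\gamma\lambda_n+\arctan(\cot\gamma/\lambda_n)=(n+\frac12)\pi$ and $\lambda_0=1$. There are no other zeros, because the $\lambda_n^2$ are the eigenvalues of a Sturm--Liouville problem on $(0,\gamma)$ whose ground state is the sine function. With $z=\nu^2$, the product expansion of $g$ gives
\[
-\frac{d}{dz}\ln[(z+4)g]=\sum_{n\geq1}d_n(z),
\]
where $d_n(z)=[z+4(n+1)^2]^{-1}-(z+\lambda_n^2)^{-1}$. For $n\geq1$, $\lambda_n$ and hence $d_n$ decrease with $\gamma$. It is thus enough to bound the sum for $\alpha=13$ in case (i), and for $\alpha=12$ in cases (ii) and (iii). The Taylor expansion of Eq.~(\ref{eq:g}) gives
\[
\sum_nd_n(0)=\frac{\pi^2}{24}+\frac34-\frac{\gamma^2(3-\gamma\cot\gamma)}{6(1-\gamma\cot\gamma)},
\]
which is less than $0.0236$ for $\alpha=13$ and less than $0.02682$ for $\alpha=12$. For $n\geq2$ one has $\lambda_n>2n+2$, so these $d_n$ decrease with $z$. The moduli of their slopes sum to less than $\sum_{n\geq3}(4n^2-0.56^2)^{-2}<0.0013$. For $n=1$ one has $3.87<\lambda_1<4$ if $\alpha=13$, and $3.91<\lambda_1<4$ if $\alpha=12$. So $d_1$ increases for $z\geq-\sigma^2$, with a slope below $0.00056$ and $0.0004$ respectively. Put $\delta=\epsilon/(4-\sigma^2)$. In each case $\delta\geq\sum_nd_n(0)+0.0013\sigma^2$, and $\delta^2$ exceeds the slope of $d_1$. Therefore
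\[
\sum_nd_n(z)\leq\delta+\delta^2(z+\sigma^2)\leq\frac{\delta}{1-\delta(z+\sigma^2)}
\]
for $0\leq z+\sigma^2<1/\delta$. Integrating from $z=-\sigma^2$, where $g=1$, gives $(z+4)g\geq4-\sigma^2-\epsilon(z+\sigma^2)$, which is Eq.~(\ref{eq:gbound}). For larger $z$ this holds because $g>0$.
\bibitem{pole} One has $\kappa_1e_*=e_*$, and $(e_*,(1-\kappa_1)y)=0$ because $y=O(e^{-5\rho/2})$. It remains to evaluate $(e_*,j)$, where $j=(1-\kappa_1)(v-e_*)$. Both $(\mathcal{H}+\sigma^2)v$ and $(\mathcal{H}+\sigma^2)j$ are $O(e^{-(2-\sigma)\rho})$. So is $j$, since its coefficient of $e^{-\sigma\rho}$ contains the factor $1-g(i\sigma)=0$. The identity $(e_\nu,j)=[1-g(\nu)]\,(e_\nu,(\mathcal{H}+\sigma^2)v)/(\nu^2+\sigma^2)$, valid for real $\nu$, thus extends analytically to $|\mathrm{Im}\,\nu|<2-\sigma$. This strip contains $\nu=i\sigma$.
\bibitem{overlap} In terms of $X=\ln(k_1/k_2)$ and of the cosine $u'$ of the angle between $\kk_1$ and $\kk_2$,
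\[
I=\bar c^{\,-2\sigma}\!\int\!dX\!\int_{-1}^1\!du'\,\frac{\frac34(1-u'^2)}{(2\cosh X+2cu')^{5-a}} .
\]
Expansion in powers of $c$ gives the Gamma factor of Eq.~(\ref{eq:I}) times $\bar c^{\,-2\sigma}\,{}_2F_1(\frac{5-a}2,\frac{5-a}2;\frac52;c^2)$. Euler's transformation then gives Eq.~(\ref{eq:I}).
\bibitem{schur} Insert $Q_l(\zeta)=\frac12\int_{-1}^1du\,P_l(u)/(\zeta-u)$ in Eq.~(\ref{eq:kappa}). Integrate over $\sinh\rho'$ with $\int_0^\infty dX\,X^{-1/2}/(X^2-2Xz+1)=\pi/\sqrt{2-2z}$, for $z=u\sin\theta$. The remaining integral is given by the generating function of the $P_l$, since $1-u\sin\theta=(1-2\tau u+\tau^2)/(1+\tau^2)$.
\bibitem{convex} By Rodrigues' formula and $x_2\leq1$, each $G_n$ is a product of positive, nondecreasing, convex functions of $\sigma$. Hence $Y$ and $\mathcal{R}$ are convex. Eq.~(\ref{eq:N}) gives $d^2\ln N_\beta/d\beta^2\geq1/\beta^2$. The logarithms of $J_0/(4-\sigma^2)$ and $J_1/(4-\sigma^2)$ thus have second derivatives at least $(2+\sigma)^{-2}-(3-\sigma)^{-2}+(9/2)^{-2}$, which is positive for $\sigma\leq0.56$. The function $J_2/(4-\sigma^2)$ is convex by inspection. There remain $I$ and $N_{5/2-\sigma}$, which are integrals of $X^{-\sigma}$, with $X=x_1x_2$ or $x_1$, against positive measures. Since $X^{0.94}\ln^2X<0.62$ for $0<X\leq1$, their second derivatives for $\sigma\leq0.56$ are at most $0.62$ times their values at $\sigma=3/2$. These values are below $2.4$ and $0.59$. The coefficient of $-N_{5/2-\sigma}$ in Eq.~(\ref{eq:U}) lies between $0$ and $6.62$. The two terms therefore contribute at least $-0.62(2.4+6.62\times0.59)>-4$ to the second derivative of $U$.
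\end{thebibliography}

\end{document}
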